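\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[An inverse theorem for resonant sextuples]{An inverse theorem for resonant sextuples and the periodic quintic Schr\"odinger equation in $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an inverse theorem with polynomial bounds for the $L^6$-Strichartz estimate on the circle over a full period: a set of frequencies with many non-trivial resonant sextuples has large additive energy. Secondly, we show that well-posedness of the mass-critical Schr\"odinger equation in $L^2(\T)$ follows from a single arithmetic inequality, which asks that the sharp discrete restriction estimate for the parabola extends to a slightly higher moment. This inequality is not proved here, so the well-posedness result is conditional.
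\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the critical discrete restriction estimate
\begin{equation}
\label{eq:Restriction}
\Big\| \sum_{k \in A} a_k e^{i(kx-k^2t)} \Big\|_{L^6(\T^2)} \leq K(A) \| a \|_{\ell^2}, \qquad A \subseteq \Z \text{ finite}.
\end{equation}
For $A=\{1,\ldots,N\}$, Bourgain \cite{Bourgain} showed $(\log N)^{1/6} \lesssim K(A) \lesssim_\varepsilon N^\varepsilon$. Refinements of $\ell^2$-decoupling \cite{BD} lowered the upper bound to a power of $\log N$; see \cite{GMW,GLY}. Recently, Deng--Fan--Guo--Guo--Luo \cite{DFGGL} and Li--Yung \cite{LY} proved $K(A) \lesssim \log(2|A|)^{1/6}$ for every finite set $A$. Schippa \cite{Schippa} obtained trilinear refinements on frequency-dependent time intervals. He conjectured, in analogy with the two-dimensional result of Herr--Kwak \cite{HK1}, that there is no loss on intervals of length $1/\log N$. This was confirmed by Xu--Yang--Zhang:

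\begin{theorem}[{\cite[Theorem~1.2]{XYZ}}]
\label{thm:XYZ}
For every finite set $S \subseteq \Z$ and every bounded interval $I$,
\begin{equation}
\label{eq:XYZ}
\| e^{it\Delta} P_S f \|^6_{L^6(I \times \T)} \lesssim \big(1+|I| \log(2+|S|)\big) \| f \|_{L^2(\T)}^6.
\end{equation}
\end{theorem}

In \cite{XYZ} this led to global well-posedness in $H^s(\T)$, $s>0$, for
\begin{equation}
\label{eq:NLS}
\left\{ \begin{array}{cl}
i \partial_t u + \Delta u &= \mu |u|^4 u, \quad (t,x) \in \R \times \T, \quad \mu \in \{ 1,-1 \}, \\
u(0) &= u_0,
\end{array} \right.
\end{equation}
below the ground state mass if $\mu=-1$. The scaling-critical case $s=0$ is open. There the data-to-solution map is not analytic (Kishimoto \cite{Kishimoto}), and it is noted in \cite{DFGGL} that it is not uniformly continuous. Since the size of $K(A)$ is now known, progress requires information on \emph{which} frequencies interact. We give one result of this kind, and we identify a second one that would settle the problem.

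\medskip

The sixth power of the left-hand side of \eqref{eq:Restriction} is a sum over the solutions to
\begin{equation}
\label{eq:System}
x_0+x_1+x_2 = y_0+y_1+y_2, \qquad x_0^2+x_1^2+x_2^2 = y_0^2+y_1^2+y_2^2.
\end{equation}
A solution is \emph{trivial} if $(y_j)$ is a permutation of $(x_i)$. Let $\mathcal{T}(A)$ be the number of non-trivial solutions in $A^6$, and let
\[
E(A) = \# \{ (k_1,k_2,l_1,l_2) \in A^4 : k_1+k_2=l_1+l_2 \} \leq |A|^3
\]
be the additive energy. Our first result is the following.

\begin{theorem}
\label{thm:Inverse}
There is an absolute constant $c>0$ such that for all $N \geq 2$, $\varepsilon>0$, and all non-empty $A \subseteq [-N,N] \cap \Z$,
\begin{equation}
\label{eq:Inverse}
\mathcal{T}(A) \lesssim_\varepsilon N^\varepsilon |A|^3 \Big( \frac{E(A)}{|A|^3} \Big)^{c}.
\end{equation}
\end{theorem}

In particular, if $|A| \geq N^\delta$ and $E(A) \leq |A|^{3-\delta}$, then \eqref{eq:System} has $6|A|^3+O_\delta(|A|^{3-\delta'})$ solutions in $A^6$ for some $\delta'(\delta)>0$. No other information on $A$ is needed. Note that the linear equation in \eqref{eq:System} can have $|A|^5$ solutions. The mere existence of $|A|^3$ solutions to it is therefore far too weak for a direct application of the Balog--Szemer\'edi--Gowers theorem.

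For general coefficients we obtain a refinement of \eqref{eq:Restriction} in terms of the Gowers norm, which for $f: \Z \to [0,\infty)$ is given by
\[
\| f \|_{U^3}^8 = \sum_{h,l \in \Z} \Big( \sum_{k \in \Z} f(k)f(k+h)f(k+l)f(k+h+l) \Big)^2.
\]

\begin{corollary}
\label{cor:Refined}
There is $c'>0$ such that for all $N \geq 2$ and $\varepsilon>0$,
\[
\bigg| \Big\| \sum_{|k| \leq N} a_k e^{i(kx-k^2t)} \Big\|^6_{L^6(\T^2)} - 6 \| a \|_{\ell^2}^6 \bigg| \lesssim_\varepsilon N^\varepsilon \| a \|_{\ell^2}^{6-c'} \big\| |a| \big\|_{U^3}^{c'}.
\]
\end{corollary}

The closest earlier results are the inverse theorems of Herr--Kwak \cite{HK2} on $\T^2$ and of Xu--Yang--Zhang \cite{XYZ} on $\T$. These are qualitative and concern time intervals of length $o(1/\log N)$, where they produce a single wave packet. Corollary \ref{cor:Refined} has polynomial bounds and holds on the full period. On the other hand, it loses $N^\varepsilon$ and only sees the moduli of the coefficients.

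\medskip

We return to \eqref{eq:NLS}. For finite $A \subseteq \Z$ let
\[
r_A(s,m) = \# \{ (x,y,z) \in A^3 : x+y-z=s, \; (x-z)(y-z)=m \}.
\]
These triples satisfy $x^2+y^2-z^2=s^2-2m$. Hence the result of \cite{DFGGL,LY} gives $\sum_{s,m} r_A(s,m)^2 \lesssim |A|^3 \log(2|A|)$. We expect that the exponent can be raised once the degenerate value $m=0$ is excluded.

\begin{conjecture}
\label{conj}
There are $q>2$ and $C>0$ such that every finite non-empty $A \subseteq \Z$ satisfies
\begin{equation}
\label{eq:Conj}
\sum_{s \in \Z} \sum_{m \neq 0} r_A(s,m)^q \lesssim |A|^3 \log(2|A|)^C.
\end{equation}
\end{conjecture}

Our second result shows that this is all that is missing.

\begin{theorem}
\label{thm:NLS}
Assume Conjecture \ref{conj}, and let $\mu \in \{1,-1\}$. Every element of $L^2(\T)$ has a neighbourhood $U \subseteq L^2(\T)$ and a time $T>0$ with the following properties. Smooth data in $U$ give smooth solutions to \eqref{eq:NLS} on $[-T,T]$, and the data-to-solution map extends uniquely to a continuous map
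\[
U \to C([-T,T],L^2(\T)),
\]
which conserves the mass. On a fixed small ball around the origin this holds for every $T>0$.
\end{theorem}

We emphasize that we do not prove Conjecture \ref{conj}, so well-posedness in $L^2(\T)$ remains open. Remark \ref{rem:Evidence} verifies \eqref{eq:Conj} for two opposite classes of sets. Theorem \ref{thm:Inverse} and Corollary \ref{cor:Refined} are unconditional.

\medskip

\emph{Outline of the paper.} Section \ref{sec:Prelim} collects the tools and gives an overview of both arguments. In Section \ref{sec:Inverse} we prove Theorem \ref{thm:Inverse} and Corollary \ref{cor:Refined}. In Section \ref{sec:OffDiagonal} we deduce from Conjecture \ref{conj} that sets of different sizes interact weakly. This is applied in Section \ref{sec:NLS} to prove Theorem \ref{thm:NLS}.

\medskip

\textbf{Basic notations:}
\begin{itemize}
\item $\T=\R/(2\pi\Z)$ carries the normalized measure, and $\Delta=\partial_x^2$. Functions on $\T$ are identified with their sequences of Fourier coefficients.
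\item $P_S$ is the Fourier projection onto $S \subseteq \Z$, and $P_{>N}$ is the projection onto $\{|k|>N\}$.
\item $D=D(N)$ is the largest number of divisors of an integer in $[1,12N^2]$. Thus $D \lesssim_\varepsilon N^\varepsilon$.
\item $X \lesssim Y$ means $X \leq CY$. The letter $C$ denotes constants which may change from line to line. From Section \ref{sec:OffDiagonal} on they may depend on the constants in Conjecture \ref{conj}.
\end{itemize}

\section{Preliminaries}
\label{sec:Prelim}

\subsection{Sumset estimates}

We use the following standard facts for finite non-empty subsets of an abelian group; see \cite[Chapters~2 and~6]{TV}. Let $K \geq 2$ and $n \geq 1$.
\begin{itemize}
\item[(S1)] (Ruzsa's triangle inequality) $|U-W| \, |V| \leq |U-V| \, |V-W|$.
\item[(S2)] (Ruzsa's covering lemma) $U$ is covered by at most $|U-V|/|V|$ translates of $V-V$.
\item[(S3)] (Pl\"unnecke--Ruzsa) If $|U_i|,|V| \geq n/K$ and $|U_i-V| \leq Kn$ for $1 \leq i \leq k$, then $|\pm U_1 \pm \cdots \pm U_k| \leq K^{C_k} n$.
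\item[(S4)] (Balog--Szemer\'edi--Gowers) If $|U|,|V|,|W| \leq Kn$ and at least $n^2/K$ pairs $(u,v) \in U \times V$ satisfy $u+v \in W$, then there is $U' \subseteq U$ with $|U'| \geq K^{-C}n$ and $|U'-U'| \leq K^C n$.
\end{itemize}

\subsection{Resonant sextuples}

A pair of numbers is determined up to order by its sum and its sum of squares. So a solution to \eqref{eq:System} is non-trivial if and only if $x_i \neq y_j$ for all $i,j$. We read indices modulo $3$. Factorizations like the next one are classical in the study of \eqref{eq:System}; cf. \cite{BB}.

\begin{lemma}
\label{lem:Factor}
For every non-trivial integer solution to \eqref{eq:System} there are $\alpha,\beta \in \Z^3$ with
\[
x_i-y_j = \alpha_{i+j} \beta_{i-j} \quad \text{for all } i,j, \qquad \alpha_0+\alpha_1+\alpha_2 = \beta_0+\beta_1+\beta_2=0.
\]
\end{lemma}
\begin{proof}
Define a $3 \times 3$ matrix by $M_{i+j,i-j}=x_i-y_j$. Each row and each column involves every variable once, so all row and column sums vanish. Hence $M$ has the same rank as its upper left $2 \times 2$ block. The triples $(x_0,x_1,y_0)$ and $(y_1,y_2,x_2)$ have the same values of $x+y-z$ and $x^2+y^2-z^2$. Therefore
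\begin{equation}
\label{eq:Product}
(x_0-y_0)(x_1-y_0) = (x_2-y_1)(x_2-y_2),
\end{equation}
which says $M_{00}M_{11}=M_{01}M_{10}$. So $M$ is an integer matrix of rank one, and $M_{ab}=\alpha_a \beta_b$ with non-zero integer vectors $\alpha,\beta$. Their entries sum to zero because the row and column sums of $M$ do.
\end{proof}

\begin{lemma}
\label{lem:Three}
If three of the six variables are fixed, there are at most $6D$ non-trivial solutions to \eqref{eq:System} in $([-N,N] \cap \Z)^6$.
\end{lemma}
\begin{proof}
By symmetry there are two cases. If $x_0,x_1,y_0$ are fixed, there are at most $2D$ choices for the two factors on the right of \eqref{eq:Product}, and the linear equation determines the rest. If $y_0,y_1,y_2$ are fixed, put $p=x_0-x_2$ and $p'=x_1-x_2$. Then
\[
p^2-pp'+(p')^2 = \tfrac{3}{2} \textstyle\sum_j y_j^2 - \tfrac{1}{2} \big( \sum_j y_j \big)^2,
\]
which has at most $6D$ solutions. Again the linear equation determines the rest.
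\end{proof}

\subsection{Overview of the arguments}

For Theorem \ref{thm:Inverse} we lift each difference $x_i-y_j$ to its pair of factors in $\Z^2$. By the divisor bound this costs only $N^\varepsilon$. When one variable is fixed, three of the lifts add up to zero. Each takes about $|A|$ values, and there are about $|A|^2$ solutions, so (S4) applies in $\Z^2$. It gives one set of small doubling for each value of the fixed variable. We then show that many of these sets lie in a common set of size about $|A|$.

For Theorem \ref{thm:NLS} we order the frequencies by the size of the Fourier coefficients, not by $|k|$. By Theorem \ref{thm:XYZ}, the $2^J$ largest coefficients evolve almost linearly for a time $1/J$. Conjecture \ref{conj} implies that the others have little influence when errors are measured in $\ell^p$, $p>2$. Letting $p$ increase with time leads to a divergent series of time steps. The scheme is modelled on Yudovich's uniqueness argument \cite{Yudovich} and on the losing estimates of Bahouri--Chemin \cite{BC}. The use of a divergent series of logarithmic time steps for the periodic NLS is due to Herr--Kwak \cite{HK1}.

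\section{Proof of Theorem \ref{thm:Inverse}}
\label{sec:Inverse}

\subsection{Set-up}

Let $n=|A|$, suppose $\mathcal{T}(A)>0$, and put
\[
K = 6D + n^3/\mathcal{T}(A).
\]
In this section $X \preceq Y$ means $X \leq K^C Y$ with an absolute constant $C$, which will be enlarged a bounded number of times. We shall prove
\begin{equation}
\label{eq:Goal}
E(A) \succeq n^3.
\end{equation}

For each non-trivial solution in $A^6$ we fix a factorization as in Lemma \ref{lem:Factor} and set
\[
\xi_{ij} = (\alpha_{i+j},\beta_{i-j}) \in \Z^2.
\]
With the reflection $\iota(a,b)=(a,-b)$ we have
\begin{equation}
\label{eq:Relations}
\sum_i \xi_{ij} = 0, \qquad \sum_j \xi_{ij}=0, \qquad \xi_{i,j+1} = \iota \xi_{i+1,j} - (0,\beta_{i-j}).
\end{equation}
We call $\xi_{ij}$ \emph{incident} to the variables $x_i$ and $y_j$. Let $z$ be one of the six variables, and fix its value. Then:
\begin{itemize}
\item each $\xi_{ij}$ incident to $z$ takes at most $2Dn$ values, since the product of its coordinates is $x_i-y_j \neq 0$;
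\item any two of the three $\xi_{ij}$ incident to $z$ determine $\alpha$ and $\beta$, and hence the solution.
\end{itemize}

A family $\mathcal{S}$ of non-trivial solutions is called \emph{large} if $|\mathcal{S}| \succeq n^3$. It is called \emph{regular} if the following holds for all values that occur in $\mathcal{S}$:
\begin{itemize}
\item each value of a variable occurs $\succeq n^2$ times;
\item each value of a pair of variables occurs $\succeq n$ times;
\item each value of a pair $(z,\xi_{ij})$, with $\xi_{ij}$ incident to $z$, occurs $\succeq n$ times.
\end{itemize}
Every large family $\mathcal{S}$ has a large regular subfamily. Indeed, we are considering $39$ maps on $\mathcal{S}$, each with at most $L$ values, where $L=n$ in the first case and $L=Kn^2$ in the others. Repeatedly delete fibres with fewer than $|\mathcal{S}|/(100L)$ remaining elements. This removes less than half of $\mathcal{S}$.

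By Lemma \ref{lem:Three}, a given value of one, two, or three variables occurs $\preceq n^2$, $\preceq n$, or $\preceq 1$ times, respectively. We use this without further comment.

\subsection{Small doubling in the fibres}

\begin{lemma}
\label{lem:Fibres}
There is a large regular family $\mathcal{S}$ with the following property. Let $U_{ij}(y)$ be the set of values of $\xi_{ij}$ on the solutions in $\mathcal{S}$ with $y_j=y$, and let $V_{ij}(x)$ be the set of values of $\xi_{ij}$ on the solutions in $\mathcal{S}$ with $x_i=x$. Then each non-empty set $U$ among these satisfies $|U| \succeq n$ and $|U-U| \preceq n$.
\end{lemma}
\begin{proof}
Start with a large regular family, a variable $z$, and an incident $\xi_{ij}$. Fix one of the $\succeq n$ values of $z$. The three vectors incident to $z$ add up to zero, each takes $\preceq n$ values, and any two of them jointly take $\succeq n^2$ values. By (S4) there is a set $U'$ of values of $\xi_{ij}$ with $|U'| \succeq n$ and $|U'-U'| \preceq n$. Keep only the solutions with $\xi_{ij} \in U'$. By regularity there are $\succeq n^2$ of them. Doing this for every value of $z$, we obtain a large subfamily.

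We carry this out for all $18$ incident pairs in turn, passing to a regular subfamily each time. The bounds for the difference sets survive the passage to subfamilies. The lower bound $|U| \succeq n$ holds in any regular family, because there each value of $y_j$ occurs with $\succeq n$ values of $x_i$, and vice versa.
\end{proof}

For sets of size $\succeq n$ we write $U \sim V$ if $|U-V| \preceq n$. By (S1) this relation is transitive along chains of bounded length. It is not affected by translating $U$ or $V$.

\begin{lemma}
\label{lem:Equivalent}
For every solution in $\mathcal{S}$, any two of the $18$ sets $U_{ij}(y_j)$, $\iota V_{ij}(x_i)$ are related by $\sim$.
\end{lemma}
\begin{proof}
Fix $i,j$. There are $\succeq n$ solutions in $\mathcal{S}$ with the same $y_j$ and $\xi_{ij}$ as the given one, and hence with the same $x_i$. They have distinct values of $\xi_{i+1,j}$. Let $W$ be the set of these values. By \eqref{eq:Relations}, the four sets
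\begin{equation}
\label{eq:FourSets}
U_{i+1,j}(y_j), \quad U_{i-1,j}(y_j), \quad \iota V_{i,j+1}(x_i), \quad \iota V_{i,j-1}(x_i)
\end{equation}
contain translates of $W$, $-W$, $W$, $-W$, respectively. By Lemma \ref{lem:Fibres}, each of them is related to $W$ or to $-W$, and $W \sim W$. By (S3), $W \sim -W$. So any two of the sets \eqref{eq:FourSets} are related.

Varying $i$ shows that the three sets belonging to $y_j$ are related. Varying $j$ shows the same for $x_i$. Finally, \eqref{eq:FourSets} links the sets belonging to $y_j$ with those belonging to $x_i$.
\end{proof}

\subsection{Conclusion}

Fix a value $x^*$ of $x_0$ that occurs in $\mathcal{S}$, and put
\[
V = \iota V_{00}(x^*), \qquad B = V-V.
\]
The set $Y$ of values of $y_0$ that occur together with $x_0=x^*$ has size $\succeq n$. So the solutions in $\mathcal{S}$ with $y_0 \in Y$, and with arbitrary $x_0$, form a large family. Applying Lemma \ref{lem:Equivalent} twice, we find for each of them
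\begin{equation}
\label{eq:Common}
U_{00}(y_0) \sim V, \qquad U_{01}(y_1) \sim V, \qquad U_{02}(y_2) \sim V.
\end{equation}
By (S2), the set $U_{00}(y_0)$ is covered by $\preceq 1$ translates of $B$. For each $y_0 \in Y$ we keep the translate $b(y_0)+B$ that carries the most solutions. We obtain a large regular subfamily $\mathcal{S}'$ on which \eqref{eq:Common} holds and
\begin{equation}
\label{eq:Coset}
\xi_{00} \in b(y_0)+B.
\end{equation}

It remains to remove the dependence on $y_0$. Fix a value $(y_1^*,y_2^*)$ of $(y_1,y_2)$ that occurs in $\mathcal{S}'$. The set $Y'$ of values of $y_0$ that occur with it in $\mathcal{S}'$ has size $\succeq n$. Since $\xi_{00}=-\xi_{01}-\xi_{02}$, for every $y_0 \in Y'$ the set $b(y_0)+B$ meets
\[
Z = -U_{01}(y_1^*) - U_{02}(y_2^*).
\]
By \eqref{eq:Coset}, \emph{every} solution in $\mathcal{S}'$ with $y_0 \in Y'$ therefore satisfies $\xi_{00} \in Z+B-B$. This set has size $\preceq n$ by \eqref{eq:Common} and (S3).

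These solutions give $\succeq n^2$ distinct pairs $(x_0,y_0) \in A^2$. The difference $x_0-y_0$ is a function of $\xi_{00}$, so it takes $\preceq n$ values on these pairs. The Cauchy--Schwarz inequality yields \eqref{eq:Goal}.

Write $\gamma=E(A)/n^3$. We have shown $K \geq \gamma^{-c}$ with an absolute constant $c \in (0,1/2]$. If $n^3/\mathcal{T}(A) \geq K/2$, then $\mathcal{T}(A) \leq 2 \gamma^c n^3$. Otherwise $12 D \gamma^c \geq 1$, and we use $\mathcal{T}(A) \leq 6Dn^3$. In both cases
\begin{equation}
\label{eq:InverseD}
\mathcal{T}(A) \lesssim D^2 \gamma^c n^3.
\end{equation}
This proves Theorem \ref{thm:Inverse}. \hfill $\Box$

\subsection{General coefficients}

\begin{proof}[Proof of Corollary \ref{cor:Refined}]
We first recall why, with $n$ and $\gamma$ as above,
\begin{equation}
\label{eq:EnergyU3}
\| 1_A \|_{U^3}^8 \gtrsim \gamma^4 n^4.
\end{equation}
Call $h$ popular if $|A \cap (A+h)| \geq \gamma n/4$. There are at most $4n/\gamma$ popular $h$. At least half of the $\gamma n^3$ quadruples $(k,k+h,k+l,k+h+l)$ in $A^4$ have both $h$ and $l$ popular. Now \eqref{eq:EnergyU3} follows from the Cauchy--Schwarz inequality in $(h,l)$.

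Normalize $\|a\|_{\ell^2}=1$ and let $\eta=\||a|\|_{U^3} \geq \|a\|_{\ell^\infty} \geq (3N)^{-1/2}$. The trivial solutions contribute
\[
6-9\|a\|_{\ell^4}^4+4\|a\|_{\ell^6}^6 = 6+O(\min(1,\eta^2))
\]
to the sixth moment. Solutions involving a coefficient of modulus at most $N^{-10}$ contribute $O(N^{-4})$. We split the other coefficients into $O(\log N)$ sets $\{2^{-j-1}<|a_k| \leq 2^{-j}\}$.

Fix six such sets $A_i$, with levels $j_i$ and sizes $n_i \geq 1$. Put
\[
m_i=4^{-j_i}n_i \leq 4, \qquad m=\min_i m_i, \qquad \varrho = \max_i n_i/\min_i n_i.
\]
The non-trivial solutions in $\prod_i A_i$ contribute $O(m^{1/2} W)$, where $W$ is their number divided by $\prod_i n_i^{1/2}$. Lemma \ref{lem:Three}, applied to the three smallest sets, gives $W \lesssim D \varrho^{-1/2}$. On the other hand, $A=\bigcup_i A_i$ satisfies $1_A \lesssim (|A|/m)^{1/2} |a|$. So $\gamma \lesssim \eta^2/m$ by \eqref{eq:EnergyU3}, and \eqref{eq:InverseD} gives $W \lesssim D^2 \varrho^3 (\eta^2/m)^c$. Consequently,
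\[
m^{1/2} W \lesssim D^2 \min( \varrho^{-1/2}, \varrho^3 \eta^{2c} ) \leq D^2 \eta^{2c/7}.
\]
Summing over the levels completes the proof.
\end{proof}

\begin{remark}
\label{rem:Evidence}
Let $A \subseteq [-N,N]$ and fix any $q>2$.

If $|A| \geq N/(\log N)^B$, then \eqref{eq:Conj} holds with constants depending on $B$ and $q$. Indeed, with $d$ the divisor function, the left-hand side is at most $\sum (2d(|x-z|)d(|y-z|))^{q-1}$, the sum running over $x,y \neq z$ in $[-N,N]$. This is $O(N^3 (\log N)^{C_q})$.

At the other extreme, let $|A| \geq N^\delta$ and $E(A) \leq |A|^{3-\delta}$. Two triples counted by $r_A(s,m)$, $m \neq 0$, form a non-trivial solution to \eqref{eq:System} unless they agree up to exchanging $x$ and $y$. Hence the left-hand side of \eqref{eq:Conj} is $\lesssim_q |A|^3+D^{q-2}\mathcal{T}(A)$. By Theorem \ref{thm:Inverse} this is $O_{q,\delta}(|A|^3)$.
\end{remark}

\section{Off-diagonal estimates}
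\label{sec:OffDiagonal}

For the rest of the paper we assume Conjecture \ref{conj}.

Let $\nu \in \{2,3\}$. We consider integer tuples $\mathbf{k}=(k_1,\ldots,k_\nu;l_1,\ldots,l_\nu)$ with $\sum k_i=\sum l_i$, and put $\Omega(\mathbf{k})=\sum k_i^2-\sum l_i^2$. Such a tuple is \emph{unpaired} if $k_i \neq l_j$ for all $i,j$. It is \emph{admissible} in each of the following cases:
\begin{itemize}
\item[(a)] it is unpaired;
\item[(b)] $\nu=3$, $k_i=l_j$ for some $i,j$, and the other four entries form an unpaired quadruple in which this value also occurs;
\item[(c)] all entries are equal.
\end{itemize}

\begin{proposition}
\label{prop:OffDiagonal}
There is $\delta>0$ with the following property. Let $\omega \in \Z$, and let $A_1,\ldots,A_{2\nu} \subseteq \Z$ have finite sizes $n_i \geq 1$. The number of admissible $\mathbf{k} \in \prod_i A_i$ with $\Omega(\mathbf{k})=\omega$ is
\[
\lesssim \log(2n_{\max})^C \Big( \frac{n_{\min}}{n_{\max}} \Big)^\delta \prod_{i=1}^{2\nu} n_i^{1/2}.
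\]
If $\nu=2$, the factor $(n_{\min}/n_{\max})^\delta$ can be replaced by $n_{\max}^{-\delta}$.
\end{proposition}
\begin{proof}
Let $W$ denote the number of tuples under consideration divided by $\prod n_i^{1/2}$. Put $\varrho=n_{\max}/n_{\min}$ and $\kappa=\frac12-\frac1q>0$. The symbol $\lessapprox$ hides powers of $\log(2n_{\max})$.

\emph{Quadruples and the cases (b), (c).} An unpaired quadruple satisfies
\[
\omega=-2(k_1-l_1)(k_2-l_1) \neq 0,
\]
so any two entries determine it up to two choices. This gives $W \lesssim \varrho^{-1/2}$. With $A=\bigcup A_i$, the number of such quadruples is also at most $\sum_{s \in A} r_A(s,-\omega/2)$, which is $\lessapprox n_{\max}^{2-2\kappa}$ by H\"older's inequality and \eqref{eq:Conj}. Thus $W \lessapprox \varrho^{3/2} n_{\max}^{-2\kappa}$. The two bounds together give $W \lessapprox n_{\max}^{-\kappa/2}$. The same bound follows in case (b), where the quadruple determines the sextuple up to $O(1)$ choices. In case (c) there are at most $n_{\min}$ tuples, so $W \leq n_{\max}^{-1/2}$.

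\emph{Two bounds for unpaired sextuples.} For a triple of sets $\mathbf{B}=(B_1,B_2,B_3)$ define $r_{\mathbf{B}}(s,m)$ like $r_A(s,m)$ with $(x,y,z) \in B_1 \times B_2 \times B_3$, but put $r_{\mathbf{B}}(s,0)=0$. Let
\[
\pi_{\mathbf{B}}=|B_1||B_2||B_3|, \qquad b_{\mathbf{B}}=\max_i |B_i|^3/\pi_{\mathbf{B}} \geq 1.
\]
Let $e_{\mathbf{B}}$ be the value of $W$ for the unpaired sextuples in $(B_1,B_2,B_3;B_1,B_2,B_3)$ with $\omega=0$. The numbers $\pi_{\mathbf{B}}$, $b_{\mathbf{B}}$, $e_{\mathbf{B}}$ do not depend on the order of the sets. We have
\begin{equation}
\label{eq:ThreeMoments}
\sum r_{\mathbf{B}}^{q'} \leq \sum r_{\mathbf{B}}^2 \lessapprox \pi_{\mathbf{B}}, \qquad \sum r_{\mathbf{B}}^q \lessapprox b_{\mathbf{B}} \pi_{\mathbf{B}}, \qquad \sum_{r_{\mathbf{B}} \geq 4} r_{\mathbf{B}}^2 \leq 2 e_{\mathbf{B}} \pi_{\mathbf{B}}.
\end{equation}
The first estimate follows from \eqref{eq:XYZ} and H\"older's inequality, and the second from \eqref{eq:Conj}. For the third, note that each triple counted by $r_{\mathbf{B}}(s,m)$ forms a non-trivial solution with all but at most two of these triples.

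Split a sextuple into $(k_1,k_2,l_3)$ and $(l_1,l_2,k_3)$, possibly after permuting the $k_i$, permuting the $l_j$, or exchanging the two sides. Let $\mathbf{B}$ and $\mathbf{B}'$ be the corresponding triples of sets, and suppose $\gamma:=\pi_{\mathbf{B}'}/\pi_{\mathbf{B}} \leq 1$. The number of unpaired sextuples is at most $\sum_{s,m} r_{\mathbf{B}}(s,m) r_{\mathbf{B}'}(s,m \pm \omega/2)$. We estimate this first by H\"older's inequality, and secondly by separating the terms with $r_{\mathbf{B}} \leq 3$. By \eqref{eq:ThreeMoments},
\begin{equation}
\label{eq:TwoBounds}
W \lessapprox b_{\mathbf{B}}^{1/q} \gamma^\kappa \qquad \text{and} \qquad W \lessapprox \gamma^{1/2}+e_{\mathbf{B}}^{1/2}.
\end{equation}
Using the first bound if $b_{\mathbf{B}} \leq \gamma^{-\kappa}$ and the second otherwise, we find for $0<c \leq 1$:
\begin{equation}
\label{eq:Implication}
e_{\mathbf{B}} \lessapprox b_{\mathbf{B}}^{-c} \quad \Longrightarrow \quad W \lessapprox \gamma^{c\kappa/2}.
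\end{equation}

\emph{Iteration.} Let $|B_1| \geq |B_2| \geq |B_3|$. Split $(B_1,B_1,B_2;B_1,B_1,B_2)$ with $\mathbf{B}=(B_1,B_1,B_1)$. Then \eqref{eq:TwoBounds} gives
\[
e_{(B_1,B_1,B_2)} \lessapprox (|B_2|/|B_1|)^{2\kappa} = b_{(B_1,B_1,B_2)}^{-2\kappa}.
\]
Next split $(B_1,B_2,B_3;B_1,B_2,B_3)$ with $\mathbf{B}=(B_1,B_2,B_1)$. Here $\gamma=(|B_3|/|B_1|)^2$, which is at most $b_{(B_1,B_2,B_3)}^{-1}$. So \eqref{eq:Implication} shows that $e_{\mathbf{B}} \lessapprox b_{\mathbf{B}}^{-\kappa^2}$ for every triple $\mathbf{B}$. By \eqref{eq:Implication} once more, $W \lessapprox \gamma^{\kappa^3/2}$ for arbitrary sets and every splitting.

It remains to find a splitting with $\gamma \leq \varrho^{-1/2}$. Let $s_i$ and $t_j$ be the logarithms of the sizes of the sets containing $k_i$ and $l_j$, and let $\Sigma=\sum s_i-\sum t_j$. The nine splittings have $|\log \gamma|=|\Sigma-2s_i+2t_j|$. Let $\Lambda$ be the largest of these numbers. Averaging over $i,j$ gives $|\Sigma| \leq 3\Lambda$, whence $|s_i-t_j| \leq 2\Lambda$. Taking differences gives $|s_i-s_{i'}|, |t_j-t_{j'}| \leq \Lambda$. So $\log \varrho \leq 2\Lambda$, as required.
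\end{proof}

\begin{corollary}
\label{cor:Lp}
There is $p_0 \in (2,8/3]$ such that the following holds for $2 \leq p \leq p_0$, $J \geq 1$, $\omega \in \Z$, and $i \neq j$. If each of $f_1,\ldots,f_{2\nu}$ is supported on at most $2^J$ integers, then
\[
\sum_{\substack{\mathbf{k} \text{ admissible}, \\ \Omega(\mathbf{k})=\omega}} |f_1(k_1) \cdots f_{2\nu}(l_\nu)| \lesssim J^C \| f_i \|_{\ell^p} \| f_j \|_{\ell^{p'}} \prod_{h \neq i,j} \| f_h \|_{\ell^2}.
\]
If $\nu=2$, then $\|f_j\|_{\ell^{p'}}$ can be replaced by $\|f_j\|_{\ell^2}$.
\end{corollary}
\begin{proof}
By decreasing rearrangement, $|f| \leq \|f\|_{\ell^r} \sum_{0 \leq m \leq J} 2^{-m/r} 1_{A_m}$ with $|A_m|=2^m$. Apply Proposition \ref{prop:OffDiagonal} to each of the $O(J^6)$ resulting terms. If $\frac12-\frac1{p_0} \leq \delta$, its gain absorbs the factor $(n_i/n_j)^{1/2-1/p}$, and for $\nu=2$ the factor $n_i^{1/2-1/p}$.
\end{proof}

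\begin{remark}
The analog of Proposition \ref{prop:OffDiagonal} for the cubic equation on $\T^2$ is false. The rectangles with vertices $(0,0)$, $(k,0)$, $(k,l)$, $(0,l)$, where $1 \leq k,l \leq N$, give $N^2$ resonances between sets of sizes $1,N,N^2,N$. So the argument below is specific to one dimension.
\end{remark}

\section{Conditional well-posedness of the quintic NLS in $L^2(\T)$}
\label{sec:NLS}

\subsection{Renormalization}

We remove the paired frequencies, as is customary for the cubic equation in Fourier--Lebesgue spaces (cf. \cite{Christ}). With $M=\|v\|_{L^2}^2$ let
\[
G_4(v)=\int_{\T} |v|^4-2M^2, \qquad G_6(v)=\int_{\T} |v|^6-9MG_4(v)-6M^3.
\]
Both are sums of monomials $\hat v(k_1) \cdots \overline{\hat v(l_\nu)}$ over admissible tuples, with bounded coefficients. Indeed, let $Q_{2\nu}$ be the sum over the unpaired tuples. Then $G_4=Q_4-\|\hat v\|_{\ell^4}^4$. In the expansion of $\int |v|^6$, the multisets $\{k_i\}$ and $\{l_j\}$ have zero, one, or three elements in common. The first case gives $Q_6$. The second gives $9MQ_4$ plus terms of type (b). The third gives $6M^3-9M\|\hat v\|_{\ell^4}^4+4\|\hat v\|_{\ell^6}^6$.

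For a real parameter $\beta$ we consider
\begin{equation}
\label{eq:Renormalized}
i\partial_t v+\Delta v=\mu \mathfrak{N}_\beta(v), \qquad \mathfrak{N}_\beta=\tfrac13 \partial_{\bar v} G_6+3\beta \, \partial_{\bar v} G_4.
\end{equation}
Explicitly,
\[
\mathfrak{N}_\beta(v)=|v|^4v+6(\beta-M)|v|^2v-\big( 3\|v\|_{L^4_x}^4+12M(\beta-M) \big) v.
\]
The mass $M$ is conserved. Up to a time-dependent phase, \eqref{eq:Renormalized} is a cubic-quintic NLS. If $\beta=M$, then
\begin{equation}
\label{eq:Gauge}
u(t)=\exp \Big( -3i\mu \int_0^t \big( G_4(v(s))+2M^2 \big) ds \Big) v(t)
\end{equation}
solves \eqref{eq:NLS}. If $|\beta||I|^{1/3} \leq 1$, then H\"older's inequality on $I \times \T$ gives
\begin{equation}
\label{eq:Holder}
\begin{split}
\| \mathfrak{N}_\beta(v) \|_{L^{6/5}} &\lesssim \|v\|_{L^6}^3+\|v\|_{L^6}^5, \\
\| \mathfrak{N}'_\beta(v) w \|_{L^{6/5}} &\lesssim \big( \|v\|_{L^6}^2+\|v\|_{L^6}^4 \big) \|w\|_{L^6},
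\end{split}
\end{equation}
where $\mathfrak{N}_\beta'$ is the real derivative.

We write $a(t)=e^{-it\Delta}v(t)$. Then \eqref{eq:Renormalized} becomes
\[
\partial_t a=\mathcal{F}_\beta(t,a) := \mathcal{M}_5(t;a,\ldots,a)+\beta \mathcal{M}_3(t;a,a,a),
\]
where, with bounded coefficients $c(\mathbf{k})$,
\[
\mathcal{M}_{2\nu-1}(t;f_1,\ldots,f_{2\nu-1})(l)=\sum_{\substack{\mathbf{k} \text{ admissible}, \\ l_\nu=l}} c(\mathbf{k}) e^{-it\Omega(\mathbf{k})} \prod_{i=1}^\nu f_i(k_i) \prod_{j=1}^{\nu-1} \overline{f_{\nu+j}(l_j)}.
\]

\subsection{Function spaces}

We expand sequence-valued functions on $[0,\pi]$ into cosine series, $f(t)=\sum_{\tau \geq 0} f^\tau \cos(\tau t)$, and define
\[
\| f \|_{X^p}=\sum_{\tau \geq 0} \| f^\tau \|_{\ell^p}.
\]
This norm controls the $\ell^p_k L^\infty_t$-norm and is not increased by $P_S$. For $\theta \in [0,1]$ define $p(\theta)$ by $\frac{1}{p(\theta)}=\frac{1-\theta}{2}+\frac{\theta}{p_0}$. By H\"older's inequality,
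\begin{equation}
\label{eq:Interpolation}
\|f\|_{X^{p(\theta)}} \leq \|f\|_{X^2}^{1-\theta} \|f\|_{X^{p_0}}^\theta.
\end{equation}
Let $I=[t_0,t_1] \subseteq [0,\pi]$ and $|I|\log(2+|S|) \lesssim 1$. By \eqref{eq:XYZ}, duality, and the Christ--Kiselev lemma \cite{CK},
\begin{equation}
\label{eq:Linear}
\begin{split}
\| e^{it\Delta} P_S f(t) \|_{L^6(I \times \T)} &\lesssim \|P_S f\|_{X^2}, \\
\Big\| \int_{t_0}^t e^{i(t-s)\Delta} P_S F(s) ds \Big\|_{(L^6 \cap L^\infty_t L^2_x)(I \times \T)} &\lesssim \|F\|_{L^{6/5}(I \times \T)}.
\end{split}
\end{equation}

\begin{lemma}
\label{lem:Multilinear}
Let $2 \leq p \leq p_0$ and $J \geq 1$. Suppose that the $f_h(t)$ are supported in a fixed set of at most $2^J$ integers. Then for every interval $I \subseteq [0,\pi]$ and every $i$,
\[
\Big\| \int_0^t 1_I(s) \mathcal{M}_{2\nu-1}(s;f_1(s),\ldots,f_{2\nu-1}(s)) ds \Big\|_{X^p} \lesssim J^C \|f_i\|_{X^p} \prod_{h \neq i} \|f_h\|_{X^2}.
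\]
\end{lemma}
\begin{proof}
It suffices to treat $f_h(s)=e^{i\tau_h s}\phi_h$ with $\tau_h \in \Z$, and to obtain the bound in terms of the norms of the $\phi_h$. The integrand is then $1_I(s) \sum_\omega e^{i(\tau-\omega)s} g_\omega$ for some $\tau \in \Z$. At most $2^{5J}$ values of $\omega$ and at most $2^{5J}$ output frequencies occur. By Corollary \ref{cor:Lp} and duality,
\[
\|g_\omega\|_{\ell^p} \lesssim J^C \|\phi_i\|_{\ell^p} \prod_{h \neq i} \|\phi_h\|_{\ell^2}.
\]
For $\zeta \in \Z$, the $m$th cosine coefficient of $\int_0^t 1_I(s)e^{i\zeta s}ds$ is
\[
O\big((1+m)^{-1}(1+|m-|\zeta||)^{-1}\big).
\]
The sum over $m$ is $\lesssim \log(2+|\zeta|)/(1+|\zeta|)$. Summing this over $2^{5J}$ distinct integers $\zeta$ gives $O(J^2)$.
\end{proof}

\begin{lemma}
\label{lem:Transfer}
Let $2 \leq p \leq 8/3$, $J \geq 1$, $|S| \leq 2^J$, and
\[
f(t)=P_S\phi+\int_0^t e^{-is\Delta}P_SF(s)ds, \qquad \|\phi\|_{\ell^2}+\|F\|_{L^{6/5}([0,\pi] \times \T)} \leq B.
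\]
Then
\[
\|f\|_{X^p} \lesssim J^2 B^{2/p} \|f\|_{L^\infty_t \ell^\infty}^{1-2/p}+2^{-J}B.
\]
\end{lemma}
\begin{proof}
Extend $f$ to an even $2\pi$-periodic function, and let $g=f(\cdot+h)-f$ with $0<h \leq 1$. By the dual of \eqref{eq:XYZ}, the increment of $f$ over an interval $I \subseteq [0,\pi]$ has $\ell^2$-norm $\lesssim J^{1/6}\|F\|_{L^{6/5}(I \times \T)}$. Hence
\[
\int_0^{2\pi} \|g(t)\|_{\ell^2}^r dt \lesssim h (JB)^r \qquad \text{for } 6/5 \leq r \leq 2.
\]
We take $r=2p'/p$, which lies in this range, and interpolate $\ell^p$ between $\ell^2$ and $\ell^\infty$. This gives
\[
\|g\|_{L^{p'}_t \ell^p} \lesssim h^{1/p'} \Lambda, \qquad \Lambda:=(JB)^{2/p}\|f\|_{L^\infty_t\ell^\infty}^{1-2/p}.
\]
The inequalities of H\"older, Hausdorff--Young, and Minkowski now yield
\[
\sum_{1/h \leq \tau<2/h} \|f^\tau\|_{\ell^p} \lesssim h^{-1/p'} \|g\|_{\ell^p L^{p'}_t} \leq h^{-1/p'} \|g\|_{L^{p'}_t \ell^p} \lesssim \Lambda.
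\]
Also $\|f^0\|_{\ell^p} \lesssim \Lambda$. So the terms with $\tau \leq 2^{12J}$ contribute $O(J\Lambda)$. For the remaining terms we use $\|\partial_t f_k\|_{L^{6/5}_t} \lesssim B$. By Hausdorff--Young, $\|\tau f_k^\tau\|_{\ell^6_\tau} \lesssim B$, so that $\sum_{\tau>2^{12J}}|f_k^\tau| \lesssim 2^{-2J}B$. It remains to sum over $k \in S$.
\end{proof}

\subsection{A priori estimates}

Fix $R \geq 1$ and $N_0 \geq 0$, and let
\[
\mathcal{C}(\lambda)=\{ f \in L^2(\T) : \|f\|_{L^2} \leq R, \; \|P_{>N_0}f\|_{L^2} \leq \lambda \}.
\]
We always suppose $|\beta| \leq R^2$ and $T \leq R^{-6}$, so that \eqref{eq:Holder} applies on subintervals of $[0,T]$.

Let $v$ be a smooth solution to \eqref{eq:Renormalized} on $[0,T]$. We extend $a$ to $[0,\pi]$ by $a(t)=a(T)$ for $t \geq T$, and put $a_k^*=\sup_t|a_k(t)|$. From now on $J$ and $L$ are dyadic numbers. We choose nested sets $S_J$ consisting of $2^J$ frequencies at which $a^*$ is largest. Let $\sigma=\frac14(1-\frac{2}{p_0})$.

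\begin{proposition}
\label{prop:APriori}
For every sufficiently small $\eta>0$ there is $\lambda_0(\eta)>0$ with the following property. For all $R,N_0$ there are $J_0$ and $T_0>0$ such that every smooth solution $v:[0,T] \to \mathcal{C}(\lambda_0)$ with $T \leq T_0$ satisfies, for all $J \geq J_0$,
\begin{align}
\label{eq:AP1}
\|P_Sv\|_{L^6(I \times \T)} &\leq \eta && \text{if } |S| \leq 2^J, \; I \subseteq [0,T], \; |I| \leq 1/J, \\
\label{eq:AP2}
\|P_Sa\|_{X^2} &\leq J^4 && \text{if } |S| \leq 2^{3J}, \\
\label{eq:AP3}
\|P_{S_{2J} \setminus S_J}a\|_{X^{p_0}} &\leq 2^{-\sigma J}.
\end{align}
\end{proposition}

Before the proof we record two consequences. First, \eqref{eq:AP2} with $S=S_J$ implies
\begin{equation}
\label{eq:Small}
a_k^* \leq J^4 2^{-J/2} \qquad \text{for } k \notin S_J.
\end{equation}
Secondly, for an interval $I \subseteq [0,T]$ define the truncation error
\[
\rho_{I,S}(t)=\int_0^t 1_I(s) \big( \mathcal{F}_\beta(s,a)-\mathcal{F}_\beta(s,P_Sa) \big) ds.
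\]
If \eqref{eq:AP2} and \eqref{eq:AP3} hold for all $J \geq L \geq 2$, and if $S \supseteq S_L$ with $|S| \leq 2^{L+1}$, then
\begin{equation}
\label{eq:Remainder}
\|\rho_{I,S}\|_{X^{p(\theta)}} \lesssim R^2 \sum_{J \geq L} J^C 2^{-\theta\sigma J}.
\end{equation}
To see this, write the integrand as a telescoping sum along the sets $S \cup S_J$, $J \geq L$. The sum converges since $a^* \in \ell^1$. Its $J$th term consists of multilinear expressions with all entries supported in $S \cup S_{2J}$, and with one entry supported in $S_{2J} \setminus S_J$. We put this entry into $X^{p(\theta)}$ and apply Lemma \ref{lem:Multilinear} and \eqref{eq:Interpolation}.

\begin{proof}[Proof of Proposition \ref{prop:APriori}]
Let $\Gamma(T)$ be the supremum of the left-hand side of \eqref{eq:AP1} over $J \geq J_0$, $S$, and $I$. Since $\|P_Sv\|_{L^\infty} \leq \|a^*\|_{\ell^1}<\infty$, the function $\Gamma$ is continuous and vanishes at $T=0$. So it suffices to show that $\Gamma(T) \leq 2\eta \leq 1$ implies \eqref{eq:AP2}, \eqref{eq:AP3}, and $\Gamma(T) \leq \eta$.

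We prove \eqref{eq:AP2} and \eqref{eq:AP3} by downward induction on $J$. By smoothness, the $n$th largest value of $a^*$ is $O_v(n^{-10})$. The moduli of the cosine coefficients of $a_k$ have sum
\[
\lesssim a_k^*+(a_k^*\|\partial_ta_k\|_{L^2_t})^{1/2} \lesssim_v (a_k^*)^{1/2}.
\]
Hence both estimates hold when $J$ is large depending on $v$.

Suppose that they hold for all dyadic numbers larger than $J \geq J_0$. Let $L=C_1J$, where $C_1 \geq 8/\sigma$ is a fixed dyadic number. If $J_0$ is large depending on $R$, then \eqref{eq:Remainder} with $\theta=1$ gives, for $|S| \leq 2^{3J}$ and every $I$,
\begin{equation}
\label{eq:RemainderL2}
\|P_S\rho_{I,S_L}\|_{X^2} \leq |S|^{1/2} \|\rho_{I,S_L}\|_{X^{p_0}} \leq 2^{-J}.
\end{equation}
We have $P_Sa=f+P_S\rho_{[0,T],S_L}$, where $f$ is as in Lemma \ref{lem:Transfer} with
\[
\phi=a(0), \qquad F=-i\mu 1_{[0,T]}\mathfrak{N}_\beta(P_{S_L}v).
\]
Since $\Gamma(T) \leq 1$, we have $\|P_{S_L}v\|_{L^6([0,T] \times \T)}^6 \leq L$. By \eqref{eq:Holder} we can take $B \lesssim R+J$. Lemma \ref{lem:Transfer} with $p=2$ gives $\|f\|_{X^2} \lesssim J^2(R+J)$. This proves \eqref{eq:AP2} for large $J_0$, and therefore \eqref{eq:Small}.

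Now take $S=S_{2J} \setminus S_J$. By \eqref{eq:Small} and \eqref{eq:RemainderL2}, $\|f\|_{L^\infty_t\ell^\infty} \leq 2J^42^{-J/2}$. Lemma \ref{lem:Transfer} with $p=p_0$ gives $\|f\|_{X^{p_0}} \lesssim R J^C2^{-2\sigma J}$. This proves \eqref{eq:AP3} for large $J_0$ and closes the induction.

Finally, let $J$, $S$, and $I=[t_0,t_1]$ be as in \eqref{eq:AP1}, and let $L=C_1J$. On $I$ we have
\[
P_Sv(t)=e^{i(t-t_0)\Delta}P_Sv(t_0)-i\mu\int_{t_0}^t e^{i(t-s)\Delta}P_S\mathfrak{N}_\beta(P_{S_L}v)ds+e^{it\Delta}P_S\rho_{I,S_L}(t).
\]
In the first term we estimate the frequencies $|k| \leq N_0$ in $L^\infty$ and the others by \eqref{eq:XYZ}. For the second term we cover $I$ by $C_1$ intervals of length at most $1/L$ and use \eqref{eq:Linear} and \eqref{eq:Holder}. For the third we use \eqref{eq:Linear} and \eqref{eq:RemainderL2}. We obtain
\[
\Gamma(T) \leq C \big( T^{1/6}(N_0+1)^{1/2}R+\lambda_0+\eta^3+2^{-J_0} \big),
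\]
with $C$ independent of $R$, $N_0$, and $\eta$. This is at most $\eta$ if we choose $\eta$, $\lambda_0$, $J_0$, and $T_0$ in this order.
\end{proof}

\subsection{Estimates for differences}

We fix $\eta$ small enough for the next proof, independently of $R$ and $N_0$.

\begin{proposition}
\label{prop:Stability}
For every $\varepsilon>0$ there is $\varepsilon'>0$, depending on $\varepsilon$, $R$, and $N_0$, such that the following holds. Let $v,\tilde v$ be solutions as in Proposition \ref{prop:APriori} with parameters $\beta,\tilde\beta$, and suppose
\[
\|a(0)-\tilde a(0)\|_{\ell^\infty}+|\beta-\tilde\beta| \leq \varepsilon'.
\]
Then for $0 \leq t \leq T$,
\[
\|a(t)-\tilde a(t)\|_{\ell^\infty} \leq \varepsilon \qquad \text{and} \qquad \Big| \int_0^t \big( G_4(v)-G_4(\tilde v) \big) ds \Big| \leq \varepsilon.
\]
\end{proposition}
\begin{proof}
Let $J=2^i$ be large depending on $R$ and $N_0$. Put $S=S_J \cup \tilde S_J$ and $w=P_S(a-\tilde a)$.

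\emph{One short interval.} Let $I=[t_0,t_1] \subseteq [0,T]$ with $|I| \leq 1/(2J)$. Define the real-linear Volterra operator
\[
\mathcal{L}f(t)=\int_0^t 1_I(s) \int_0^1 P_S \mathcal{F}_\beta'\big(s,P_S(\vartheta a+(1-\vartheta)\tilde a)\big) f(s) \, d\vartheta \, ds
\]
on functions with values in $\ell^2(S)$, where $\mathcal{F}_\beta'$ is the derivative in the second argument. On $I$ we have $w=w(t_0)+\mathcal{L}w+\rho$. Here $\rho$ consists of the two projected truncation errors and a cubic term with the factor $\beta-\tilde\beta$. As $S$ is finite, the Neumann series converges, and
\begin{equation}
\label{eq:Neumann}
w=\sum_{m \geq 0}\mathcal{L}^m(w(t_0)+\rho) \qquad \text{on } I.
\end{equation}

For $t \in I$ and integers $\tau,m \geq 0$ consider the map $\mathcal{K}: \phi \mapsto \mathcal{L}^m(\phi\cos(\tau \, \cdot))(t)$. By \eqref{eq:Linear}, \eqref{eq:Holder}, and \eqref{eq:AP1} for $2J$,
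\[
\|e^{it\Delta}\mathcal{L}f\|_{(L^6 \cap L^\infty_tL^2_x)(I \times \T)} \lesssim \eta^2\|e^{it\Delta}f\|_{L^6(I \times \T)}.
\]
So $\|\mathcal{K}\|_{\ell^2 \to \ell^2} \leq 16^{-m}$ if $\eta$ is small. By Lemma \ref{lem:Multilinear} and \eqref{eq:AP2}, $\mathcal{L}$ has norm at most $J^{C_2}$ on $X^{p_0}$, with a fixed $C_2 \geq 2$. So $\|\mathcal{K}\|_{\ell^{p_0} \to \ell^{p_0}} \leq J^{C_2m}$. We interpolate with
\[
\theta_i=\frac{1}{C_2 i}, \qquad p_i=p(\theta_i),
\]
so that $J^{C_2\theta_i}=2$. The Riesz--Thorin theorem holds for real-linear maps up to an absolute constant, and gives $\|\mathcal{K}\|_{\ell^{p_i} \to \ell^{p_i}} \lesssim 2^{-m}$. Expanding $\rho$ in \eqref{eq:Neumann} into its cosine series, we conclude
\begin{equation}
\label{eq:OneStep}
\sup_{t \in I}\|w(t)\|_{\ell^{p_i}} \lesssim \|w(t_0)\|_{\ell^{p_i}}+\|\rho\|_{X^{p_i}}.
\end{equation}

\emph{Iteration.} Put
\[
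\varepsilon_i=2^{-\sigma\theta_iJ/2}=\exp(-c_1 2^i/i).
\]
For large $i$, the truncation errors have $X^{p_i}$-norm at most $\varepsilon_i$ by \eqref{eq:Remainder}. By Lemma \ref{lem:Multilinear} and \eqref{eq:AP2}, the cubic term in $\rho$ obeys the same bound if $|\beta-\tilde\beta| \leq \varepsilon_i^2$. Moreover, since $1-2/p_i=4\sigma\theta_i$, \eqref{eq:Small} gives
\[
\|(1-P_S)(a-\tilde a)(t)\|_{\ell^{p_i}} \leq 2R \, (2J^42^{-J/2})^{4\sigma\theta_i} \leq \varepsilon_i.
\]
Suppose that $\|(a-\tilde a)(t_0)\|_{\ell^{p_i}} \leq \varepsilon_i$ and $|\beta-\tilde\beta| \leq \varepsilon_i^2$. Applying \eqref{eq:OneStep} on $n \geq 1$ consecutive intervals, we obtain
\[
\|(a-\tilde a)(t)\|_{\ell^{p_i}} \leq C^n\varepsilon_i \qquad \text{for } t_0 \leq t \leq \min(T,t_0+n2^{-i-1}).
\]
We can choose $n \gtrsim 2^i/i$ such that $C^n\varepsilon_i \leq \varepsilon_i^{2/3} \leq \varepsilon_{i-1}$. Since $p_{i-1} \geq p_i$, it follows with a fixed $c_2>0$ that
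\begin{equation}
\label{eq:Losing}
\|(a-\tilde a)(t)\|_{\ell^{p_{i-1}}} \leq \varepsilon_{i-1} \qquad \text{for } t_0 \leq t \leq \min(T,t_0+c_2/i).
\end{equation}

Given $\varepsilon$, choose $i_0$ large with $\varepsilon_{i_0} \leq \varepsilon$. Since the harmonic series diverges, there is $i_1$ with $\sum_{i_0<i \leq i_1}c_2/i \geq 1$. If $\varepsilon'$ is small enough, then $|\beta-\tilde\beta| \leq \varepsilon_{i_1}^2$, and interpolation between $\ell^2$ and $\ell^\infty$ gives $\|a(0)-\tilde a(0)\|_{\ell^{p_{i_1}}} \leq \varepsilon_{i_1}$. We apply \eqref{eq:Losing} for $i=i_1,i_1-1,\ldots,i_0+1$. This covers $[0,T]$ and proves the first assertion.

\emph{The phase.} With $S=S_J \cup \tilde S_J$ as before, we have
\[
\Big| \int_0^t \big( G_4(v)-G_4(P_Sv) \big) ds \Big| \lesssim \sum_{L \geq J}L^C2^{-\sigma L},
\]
and likewise for $\tilde v$. This follows from the telescoping used for \eqref{eq:Remainder} and the time integration in Lemma \ref{lem:Multilinear}, now with the last statement of Corollary \ref{cor:Lp}. Fix $J$ so large that both errors are at most $\varepsilon/3$. Since $|S| \leq 2^{J+1}$,
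\[
|G_4(P_Sv)-G_4(P_S\tilde v)| \lesssim_{J,R} \|a-\tilde a\|_{\ell^\infty}.
\]
So the second assertion follows from the first after decreasing $\varepsilon'$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:NLS}]
\emph{A common time of existence.} We may suppose that $\lambda_0$ is smaller than any given absolute constant. For $f \in \mathcal{C}(\lambda_0)$ the Gagliardo--Nirenberg inequality gives
\[
\|f\|_{L^6}^6 \leq C_{R,N_0}+C\lambda_0^4\|\partial_xf\|_{L^2}^2.
\]
By conservation of energy for the cubic-quintic equation, a smooth solution to \eqref{eq:Renormalized} stays bounded in $H^1$, and hence smooth, as long as it remains in $\mathcal{C}(\lambda_0)$.

While it remains there, and for $0 \leq t \leq \min(T_0,1/J)$ with $J \geq J_0$, the estimates \eqref{eq:Holder}, \eqref{eq:AP1}, and \eqref{eq:Remainder} show
\[
\|a(t)-a(0)\|_{\ell^\infty} \lesssim t^{1/6}+R^2J^C2^{-\sigma J}.
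\]
We take $J$ large and then $T$ small, depending on $R$ and $N_0$. Then the mass of the frequencies $|k| \leq N_0$ changes by at most $\lambda_0^2/16$ on $[0,T]$. By conservation of mass the same holds for the other frequencies. Negative times are treated by time reversal. By continuity, smooth data in $\mathcal{C}(\lambda_0/2)$ give smooth solutions on $[-T,T]$ with values in $\mathcal{C}(\lambda_0)$. Smooth data in $\mathcal{C}(\lambda_0/4)$ give solutions with values in $\mathcal{C}(\lambda_0/2)$.

\emph{Extension of the flow.} Let $\Phi_t^\beta$ denote the flow of \eqref{eq:Renormalized}, and measure distances in the $\ell^\infty$-norm of the Fourier coefficients. In this metric each $\mathcal{C}(\lambda)$ is complete by Fatou's lemma, and its smooth elements are dense by truncation. By Proposition \ref{prop:Stability}, $(t,\beta,f) \mapsto \Phi_t^\beta f$ extends to a continuous map
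\[
[-T,T] \times [-R^2,R^2] \times \mathcal{C}(\lambda_0/2) \to \mathcal{C}(\lambda_0).
\]
The function $\int_0^tG_4(\Phi_s^\beta f)ds$ also extends continuously to this domain.

\emph{No mass is lost.} Approximating $f \in \mathcal{C}(\lambda_0/2)$ by its truncations and using Fatou's lemma, we find $\|\Phi_t^\beta f\|_{L^2} \leq \|f\|_{L^2}$. For $f \in \mathcal{C}(\lambda_0/4)$ we have $\Phi_t^\beta f \in \mathcal{C}(\lambda_0/2)$, and the identity $\Phi_{-t}^\beta\Phi_t^\beta f=f$ passes to the limit. Consequently,
\[
\|\Phi_t^\beta f\|_{L^2}=\|f\|_{L^2} \qquad \text{for } f \in \mathcal{C}(\lambda_0/4).
\]

\emph{Continuity in $L^2$.} Let $t_n \to t$, and let $f_n \to f$ in $L^2$ with $f_n \in \mathcal{C}(\lambda_0/4)$. Put $\beta_n=\|f_n\|_{L^2}^2$ and $\beta=\|f\|_{L^2}^2$. The Fourier coefficients and the $L^2$-norms of $\Phi_{t_n}^{\beta_n}f_n$ converge to those of $\Phi_t^\beta f$. Hence the convergence holds in $L^2$. The phase in \eqref{eq:Gauge} converges as well. So the data-to-solution map of \eqref{eq:NLS} extends to a continuous map from $\mathcal{C}(\lambda_0/4) \subseteq L^2(\T)$ to $C([-T,T],L^2(\T))$. The extension is unique by density.

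Since $\lambda_0$ does not depend on $R$ or $N_0$, every element of $L^2(\T)$ is an interior point of $\mathcal{C}(\lambda_0/4)$ for suitable $R$ and $N_0$. This proves the local statement. For $R=1$ and $N_0=0$, the set $\mathcal{C}(\lambda_0/4)$ contains the ball of radius $\lambda_0/4$ around the origin. This ball is invariant by conservation of mass, so the construction can be iterated to any time.
\end{proof}

\end{document}
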